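# A parity proof that the two-stripe symmetric circulant TSP is in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutekunst, Jin and Williamson determined the optimal tour of every two-stripe symmetric circulant TSP instance, and so showed that the problem is in P. The hard part of their proof is a lower bound for Hamiltonian paths in a cylindrical grid, obtained by a long minimal-counterexample argument. We obtain this bound from one degree count, applied to the cheap edges that the path does *not* use. This gives a short, self-contained proof of the full theorem.

## 1. The theorem and its history

An instance consists of an integer $n$ and two distinct lengths $1\le a,b\le n/2$. The cities are the elements of $\mathbb Z_n$. Edges $\{v,v+a\}$ cost $\alpha$, edges $\{v,v+b\}$ cost $\beta\ge\alpha$, and no other edges are allowed. A *tour* is a Hamiltonian cycle. A tour with $h$ edges of length $b$ costs $n\alpha+h(\beta-\alpha)$, so the task is to find the minimum possible $h$. We call this minimum $\mathrm{OPT}$.

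Put
$$c=\gcd(n,a),\qquad r=n/c\ \ge 2 .$$
If $\gcd(n,a,b)>1$, the graph is disconnected and has no tour. If $c=1$, the edges of length $a$ form a tour. We therefore assume that $\gcd(n,a,b)=1$ and $c\ge2$.

The element $a$ generates the subgroup $c\mathbb Z_n$, which has order $r$. So there is a unique integer $x$ with
$$xa\equiv-cb \pmod n,\qquad 0\le x<r. \tag{1}$$
Define
$$D=\min\bigl\{\,t\in\{x,\ r-x\} : t\equiv c \pmod 2\,\bigr\}, \tag{2}$$
with $D=\infty$ if neither number has the parity of $c$.

**Theorem 1** (Gutekunst, Jin and Williamson [5]).
$$\mathrm{OPT}=\min\bigl\{\,2c-2,\ \max\{c,D\}\,\bigr\}.$$

This is the main result of [5, §2.4], written as one formula. Section 4 recovers the original three-case wording and the $O(\log^2 n)$ algorithm.

### Previous work

The bounds $c\le \mathrm{OPT}\le 2c-2$ go back to van der Veen, van Dal and Sierksma [6]. Greco and Gerace [2, 3] gave sufficient conditions for each bound to be attained. They also constructed tours of intermediate cost, and conjectured that one of these known tours is always optimal.

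Gutekunst, Jin and Williamson [5] proved the conjecture; see [4] for a later account of the area. Theirs is the only earlier proof I know of, and my comparisons and section numbers refer to its arXiv version. They reduce the problem to Hamiltonian paths in a cylinder. Their lower bound for such paths (§6 and Appendices A and B) uses:

- a classification of paths in the first two columns;
- a counterexample that is minimal in size and then in a reverse-lexicographic order;
- an edge-exchange procedure that propagates a cycle across the cylinder;
- a backward induction on forced edges;
- a final reduction that deletes two rows.

### What is new

The new contribution is the proof of the lower bound in Proposition 2. It replaces all five steps above by the single identity (3).

The reduction to the cylinder follows [5], in shortened form, and the optimal paths are those of Greco and Gerace. Both are proved in full below. No result from [2–6] is assumed.

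## 2. Hamiltonian paths in a cylinder

For $r,c\ge2$, the $r\times c$ *cylinder* has vertices $(i,j)$, with *row* $i\in\mathbb Z_r$ and *column* $j\in\{0,\dots,c-1\}$. For each $(i,j)$ there is a *vertical* edge joining it to $(i+1,j)$. If $j<c-1$, there is also a *horizontal* edge joining it to $(i,j+1)$.

Each column is thus a cycle of length $r$, which for $r=2$ is a pair of parallel edges. There are exactly $rc$ vertical edges.

**Proposition 2.** *Let $0\le x<r$ be arbitrary, and define $D$ by (2). The minimum number of horizontal edges in a Hamiltonian path of the cylinder from $(0,0)$ to $(x,c-1)$ is $\max\{c,D\}-1$. If $D=\infty$, there is no such path.*

**Proof of the lower bound.** Let $P$ be such a path, with $h-1$ horizontal edges. Since $P$ goes from column $0$ to column $c-1$, we have $h\ge c$ and $h\equiv c\pmod 2$.

The path has $rc-1$ edges, of which $rc-h$ are vertical. So **$P$ omits exactly $h$ vertical edges.** Let $u_i$ be the number it omits among the $c$ vertical edges from row $i$ to row $i+1$. Then $\sum_i u_i=h$.

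Let $e_i$ be the number of horizontal edges of $P$ in row $i$. Summing the degrees in $P$ of the vertices of row $i$ gives
$$(c-u_{i-1})+(c-u_i)+2e_i\;=\;2c-\mathbf 1_{i=0}-\mathbf 1_{i=x}. \tag{3}$$
Hence $u_{i-1}+u_i\equiv \mathbf 1_{i=0}+\mathbf 1_{i=x}\pmod 2$. So $u_0,\dots,u_{x-1}$ all have one parity, and $u_x,\dots,u_{r-1}$ all have the other. (The first list is empty if $x=0$.)

The number $t$ of indices $i$ with $u_i$ odd is therefore $x$ or $r-x$. The $u_i$ are nonnegative integers with sum $h$, so $t\le h$ and $t\equiv h\equiv c\pmod 2$. Thus $D\le t\le h$, and $h\ge\max\{c,D\}$. ∎

**Proof of the upper bound.** Suppose that $D$ is finite. Then $D\le r$ and $x\equiv\pm D\pmod r$. The reflection $(i,j)\mapsto(-i,j)$ is a symmetry of the cylinder fixing $(0,0)$, so it suffices to construct a path ending at $(D,c-1)$.

A path that enters a column at row $i$ can *sweep* it, visiting all its vertices by going around the column in either direction. The sweep ends at row $i+1$ or row $i-1$, as we choose. Call this a shift of $+1$ or $-1$.

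*Case $D\le c$.* Sweep the columns in order, using shift $+1$ in $(c+D)/2$ of them and shift $-1$ in the other $(c-D)/2$. The path ends in row $D$ and has $c-1$ horizontal edges.

*Case $D>c$.* Put $k=D-c+1$. This number is odd, and $k\le r-1$. Writing row $0$ as row $r$, cover the first two columns as follows.

1. Follow column $0$ through rows $r,r-1,\dots,k+1$.
2. Zigzag through rows $k,k-1,\dots,1$:
$$(k,0),\ (k,1),\ (k-1,1),\ (k-1,0),\ \dots,\ (1,0),\ (1,1).$$
The zigzag ends in column $1$ because $k$ is odd.
3. Follow column $1$ through rows $r,r-1,\dots,k+1$.

Now sweep the other $c-2$ columns, each with shift $+1$. The path ends in row $(k+1)+(c-2)=D$ and has $k+(c-2)=D-1$ horizontal edges. ∎

## 3. Proof of Theorem 1

Let $G$ be the graph on $\mathbb Z_n$ that has, for each $v$, a vertical edge from $v$ to $v+a$ and a horizontal edge from $v$ to $v+b$. Edges may be traversed in either direction. If $a$ or $b$ equals $n/2$, we keep the resulting parallel edges. This does not change the problem, since a tour on $n\ge4$ vertices cannot use two parallel edges.

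The element $b$ generates the quotient $\mathbb Z_n/\langle a\rangle\cong\mathbb Z_c$. So each vertex is uniquely of the form $ia+jb$ with $i\in\mathbb Z_r$ and $0\le j<c$. We call this vertex $(i,j)$. By (1), the vertex $-b$ is $(x,c-1)$.

Split the horizontal edges into classes $E_0,\dots,E_{c-1}$, where $E_j$ consists of the edges from $v$ to $v+b$ with $v$ in column $j$. The class $E_j$ joins column $j$ to column $j+1 \bmod c$. Deleting $E_{c-1}$ from $G$ leaves exactly the $r\times c$ cylinder.

**Lower bound.** Let $H$ be a tour with $h<2c-2$ horizontal edges. We must show that $h\ge\max\{c,D\}$.

Deleting any two classes disconnects $G$, so $H$ meets at least $c-1$ classes. Since $h<2(c-1)$, it meets some class in exactly one edge, say the edge from $v$ to $v+b$.

Translations of $\mathbb Z_n$ preserve edge types and permute the classes. After translating by $-(v+b)$, we may assume that this edge runs from $-b$ to $0$ and is the only edge of $H$ in $E_{c-1}$. Deleting it leaves a Hamiltonian path of the cylinder from $(0,0)$ to $(x,c-1)$ with $h-1$ horizontal edges. Proposition 2 gives $h\ge\max\{c,D\}$.

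**A tour with $\max\{c,D\}$ horizontal edges, when $D<\infty$.** Close the path constructed in Proposition 2 with the edge from $-b$ to $0$.

**A tour with $2c-2$ horizontal edges.** We use standard cycle patching, starting from the $c$ column cycles. For $j=0,\dots,c-2$ in turn:

- in each of columns $j$ and $j+1$, delete the vertical edge from row $j$ to row $j+1$ (rows are taken mod $r$);
- add the two horizontal edges joining these columns in rows $j$ and $j+1$.

No edge is deleted twice, because $j-1\not\equiv j\pmod r$. Each step merges column $j+1$ into the cycle covering columns $0,\dots,j$. The result is a tour with $2(c-1)$ horizontal edges. ∎

## 4. The original statements and the algorithm

**The three-case form.** In [5], $m^*$ is the least integer $m\ge-c/2$ such that $x\equiv\pm(c+2m)\pmod r$. Equivalently, $c+2m^*$ is the least integer $t\ge0$ with
$$t\equiv c\pmod 2\qquad\text{and}\qquad t\equiv\pm x\pmod r.$$
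If a solution $t$ exceeds $r$, then $|t-2r|$ is a smaller solution. So the least solution lies in $[0,r]$, and hence in $\{x,r-x\}$. Thus $D=c+2m^*$, and $D=\infty$ exactly when $m^*$ does not exist. Theorem 1 becomes
$$
\mathrm{OPT}=\begin{cases}
c & \text{if } m^*\le 0,\\
c+2m^* & \text{if } 0<2m^*<c-2,\\
2c-2 & \text{if } 2m^*\ge c-2 \text{ or } m^* \text{ does not exist,}
\end{cases}
$$
which is the statement in [5].

**The cylinder theorem.** Suppose that a Hamiltonian path of the cylinder from $(0,0)$ to $(x,c-1)$ has at most $c-1+2m$ horizontal edges. Proposition 2 gives $D\le c+2m$. Since $D\equiv c\pmod2$ and $x\equiv\pm D\pmod r$, we obtain
$$x\in\{\,(c+2m-2i)\bmod r \;:\; 0\le i\le c+2m\,\}.$$
Moreover, the path constructed in Proposition 2, which is a "GG path" in the terminology of [5], reaches the same endpoint at no greater cost. This is the technical theorem proved in [5, §6].

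**Corollary 3** ([5]). *The value $\mathrm{OPT}$ and a description of an optimal tour can be computed in $O(\log^2 n)$ bit operations. The tour can then be listed in $O(n)$ arithmetic operations. In particular, the decision version of the two-stripe symmetric circulant TSP is in P.*

**Proof.** Euclid's algorithm finds $c$ and detects the two trivial cases. Dividing (1) by $c$ gives
$$x\equiv -b\,(a/c)^{-1}\pmod r,$$
so the extended Euclidean algorithm finds $x$. These steps take $O(\log^2 n)$ bit operations. Formula (2) and Theorem 1 then give $D$ and $\mathrm{OPT}$, and the optimal cost is $n\alpha+(\beta-\alpha)\mathrm{OPT}$.

If $\mathrm{OPT}=2c-2$, the patched tour of Section 3 is optimal. Otherwise, closing the path of Proposition 2 gives an optimal tour, specified by $D$ and a sign for which $x\equiv\pm D\pmod r$. Both constructions are explicit and take $O(n)$ arithmetic operations to carry out. ∎

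**Remark.** The proof of Theorem 1 does not need the group to be cyclic. It applies unchanged to the Cayley graph of any finite abelian group generated by $a$ and $b$. In that setting $r\ge2$ is the order of $a$, $c\ge2$ is the index of $\langle a\rangle$, and $x$ is defined by $xa=-cb$.

The parity step in Proposition 2 is an instance of a familiar fact about $T$-joins, for which see [1]: for two distinct vertices of a cycle, the only edge sets with odd degree at exactly those vertices are the two arcs between them. Here the cycle is the cycle of rows, and the edge set consists of the gaps $i$ with $u_i$ odd.
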